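\documentclass[11pt,a4paper]{article}
\usepackage[left=20mm,right=20mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\D}{D}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title{A short proof that variational symmetries give Lagrangian multiforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By viewing the velocity in the new time direction as a Lagrange multiplier, we simplify the proof of the theorem of Sleigh, Nijhoff and Caudrelier that each variational symmetry gives a Lagrangian multiform. The proof consists of one integration by parts and one partial derivative. It does not require the solutions of the multiform Euler--Lagrange equations to be characterised, and so it also removes the maximal rank hypothesis from the theorem.
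\end{abstract}

\section{Introduction}

Lagrangian multiforms were introduced by Lobb and Nijhoff \cite{LN} to describe several compatible equations by one variational principle. The Lagrangian is a $p$-form $\mathsf{L}$, with coefficients depending on a field $u$ and its derivatives, on a space of more than $p$ independent variables. When there are $p+1$ such variables, we can write
\begin{equation}
\dd\mathsf{L}=F\,\dd x_1\wedge\ldots\wedge\dd x_{p+1}.
\end{equation}
The multiform Euler--Lagrange (EL) equations, denoted $\delta\dd\mathsf{L}=0$, are then
\begin{equation}\label{MEL}
\frac{\partial F}{\partial u^\alpha_I}=0\qquad\text{for all }\alpha\text{ and }I,
\end{equation}
where $u^\alpha_I$ runs over the components of $u$ and all their derivatives. Following \cite{SNC}, we call $\mathsf{L}$ a \textbf{Lagrangian multiform} if every solution of \eqref{MEL} satisfies the closure relation $\dd\mathsf{L}=0$.

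\medskip
\noindent The link between closure and variational symmetries was found by Suris \cite{Suris}. It was developed for 1-forms by Petrera and Suris \cite{PS}, and for a class of 2-forms by Petrera and Vermeeren \cite{PV}. Sleigh, Nijhoff and Caudrelier \cite[Theorem 3.1]{SNC} (see also \cite{Sleigh}) treated a Lagrangian $\LL$ of any order in any dimension, with a variational symmetry of characteristic $Q$. Their standing assumption is that the EL expression $\E(\LL)$ has maximal rank. They combine Noether's theorem \cite{Noether} with a separate integration by parts to obtain a form for which
\begin{equation}\label{product}
F=\pm(u_{x_{p+1}}+Q)\cdot\E(\LL).
\end{equation}
They then note that the two factors define compatible equations, expand the whole system \eqref{MEL}, and use the rank assumption to show that it is equivalent to the vanishing of both factors. Closure is deduced from this equivalence. The general ``double zero'' theorems in \cite[Section 3]{PV}, \cite[Theorem 1]{FV} and \cite[Theorem 10]{VV} do not replace this step: they pass from the vanishing of the factors to \eqref{MEL}, whereas the definition above asks for a deduction from \eqref{MEL}.

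\medskip
\noindent We keep the construction \eqref{product} and show that the equivalence is not needed. The function \eqref{product} has the shape $(\lambda+Q(y))\cdot E(y)$, with $\lambda=u_{x_{p+1}}$ in the role of a Lagrange multiplier. Any such function vanishes at its critical points, because its gradient in $\lambda$ is $E(y)$. Section \ref{sec2} fixes notation. In Section \ref{sec3} we prove the theorem without quoting any other result. We then recover the equivalence in the case of maximal rank, and give an example in which the theorem holds although the equivalence fails.

\section{Variational symmetries and divergences}\label{sec2}

We work with a smooth field $u=(u^1,\ldots,u^q)^T$ depending on $x_1,\ldots,x_p$ and $t=x_{p+1}$. Lagrangians, characteristics and coefficients of forms are smooth functions of these independent variables and finitely many $u^\alpha_I$. Such a function is \textbf{$t$-free} if it involves neither $t$ nor any $u^\alpha_I$ containing a $t$-derivative.

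\subsection{Total derivatives}

We use the notation
\begin{equation}
\D_{x_i}=\frac{\partial}{\partial x_i}+\sum_{\alpha,I}u^\alpha_{Ii}\frac{\partial}{\partial u^\alpha_I},\qquad
\Div P=\sum_{i=1}^{p+1}\D_{x_i}P_i,
\end{equation}
where $Ii$ is the multi-index $I$ with its $i$th entry raised by one. The letter $J$ is reserved for multi-indices in $x_1,\ldots,x_p$ only, and $\D_J$ is the corresponding product of $|J|$ total derivatives. We write
\begin{equation}
f\sim g\quad\text{if}\quad f-g=\D_{x_1}A_1+\ldots+\D_{x_p}A_p\quad\text{for some }A_1,\ldots,A_p.
\end{equation}
No term $\D_tA$ is allowed here. The product rule gives $f\D_{x_i}g\sim-(\D_{x_i}f)g$ for $i\leq p$, and repeating this gives integration by parts in the form
\begin{equation}\label{parts}
(-1)^{|J|}f\D_Jg\sim(\D_Jf)\,g.
\end{equation}

\subsection{Variational symmetries}

For a $t$-free Lagrangian $\LL$ and a $t$-free $Q=(Q_1,\ldots,Q_q)^T$ we set, as in \cite{Olver},
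\begin{equation}
\E(\LL)=\sum_J(-1)^{|J|}\D_J\frac{\partial\LL}{\partial u_J},\qquad
\pr\mathbf{v}_Q(\LL)=\sum_J\D_JQ\cdot\frac{\partial\LL}{\partial u_J}.
\end{equation}
Here $\partial\LL/\partial u_J$ is the vector with components $\partial\LL/\partial u^\alpha_J$. Note that $\E(\LL)$ is again $t$-free. We say that $Q$ is the characteristic of a \textbf{variational symmetry} of $\LL$ if $\pr\mathbf{v}_Q(\LL)\sim0$.

\subsection{Divergences and $p$-forms}

To $P=(P_1,\ldots,P_{p+1})^T$ we associate, with the sign convention of \cite{SNC}, the $p$-form
\begin{equation}\label{form}
\mathsf{L}=\sum_{i=1}^{p+1}(-1)^{ip}P_i\;\dd x_{i+1}\wedge\ldots\wedge\dd x_{p+1}\wedge\dd x_1\wedge\ldots\wedge\dd x_{i-1}.
\end{equation}
The differentials in the $i$th term of $\dd\mathsf{L}$ are put in increasing order by $i-1$ cyclic shifts, each of sign $(-1)^p$. Hence the coefficient of $\dd\mathsf{L}$ is $F=(-1)^p\Div P$.

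\section{From variational symmetries to Lagrangian multiforms}\label{sec3}

The following is \cite[Theorem 3.1]{SNC}, with no assumption on the rank of $\E(\LL)$.

\begin{theorem}\label{main}
Let $Q$ be the characteristic of a variational symmetry of $\LL$, where $\LL$ and $Q$ are $t$-free, and put $\tilde Q=u_t+Q$. Then there is a $P$ with $P_{p+1}=\LL$ such that
\begin{equation}\label{char}
\tilde Q\cdot\E(\LL)=\Div P.
\end{equation}
For every $P$ satisfying \eqref{char}, the $p$-form \eqref{form} is a Lagrangian multiform.
\end{theorem}

\begin{proof}
Using in turn \eqref{parts}, the chain rule and the definition of a variational symmetry, we have
\begin{equation}\label{step1}
\tilde Q\cdot\E(\LL)\;\sim\;\sum_J\D_J(u_t+Q)\cdot\frac{\partial\LL}{\partial u_J}\;=\;\D_t\LL+\pr\mathbf{v}_Q(\LL)\;\sim\;\D_t\LL.
\end{equation}
This is \eqref{char} with $P_{p+1}=\LL$. Since neither $Q$ nor $\E(\LL)$ contains $u_t$, any $P$ satisfying \eqref{char} has
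\begin{equation}\label{step2}
\frac{\partial}{\partial u_t}\Div P=\E(\LL).
\end{equation}
Thus the equations $\E(\LL)=0$ are among the equations \eqref{MEL}, and by \eqref{char} they imply $\dd\mathsf{L}=0$.
\end{proof}

\begin{remark}
Line \eqref{step1} is the classical calculation behind Noether's theorem \cite{Noether,Olver}, carried out once for $\tilde Q$ instead of separately for $u_t$ and $Q$. The two are combined in the same way, for $p=1$ and $p=2$, in \cite{PS,PV}. The main simplification is the use of \eqref{step2} alone to obtain closure. It was known that the multiform EL equations imply the ordinary EL equations of each coefficient; in \cite[Appendix A]{SNC} this is shown by a combinatorial lemma and a descending induction. Factors of $\dd\mathsf{L}$ are also identified as individual multiform EL equations in the examples of \cite[Section 2.3]{FV}.
\end{remark}

\begin{remark}
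The choice of $P$ affects its last component only by total derivatives. Indeed, for functions defined on the whole jet space, $\Div N=0$ holds identically if and only if $N_i=\sum_j\D_{x_j}R_{ij}$ with $R_{ij}=-R_{ji}$ \cite[Theorem 4.24]{Olver}. Taking $N$ to be the difference of two solutions of \eqref{char} shows that every solution has $P_{p+1}\sim\LL$.
\end{remark}

\subsection{The multiform Euler--Lagrange equations}

The proof of Theorem \ref{main} is complete, but the equivalence used in \cite{SNC} is of interest in itself, and it follows quickly from \eqref{step2}. Recall that $\E(\LL)$ has \textbf{maximal rank} if its Jacobian matrix, whose columns are the vectors $\partial\E(\LL)/\partial x_i$ and $\partial\E(\LL)/\partial u^\alpha_J$, has rank $q$ wherever $\E(\LL)=0$.

\begin{theorem}\label{second}
In Theorem \ref{main}, suppose also that $\E(\LL)$ has maximal rank. Then a field $u$ on an open subset of $\mathbb{R}^{p+1}$ solves $\delta\dd\mathsf{L}=0$ if and only if it solves $\E(\LL)=0$ and $\tilde Q=0$.
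\end{theorem}

\begin{proof}
By \eqref{step2} and the product rule, \eqref{MEL} is equivalent to
\begin{equation}\label{reduced}
\E(\LL)=0,\qquad \tilde Q\cdot\frac{\partial\E(\LL)}{\partial u^\alpha_J}=0\quad\text{for all }\alpha\text{ and }J.
\end{equation}
Along a solution of $\E(\LL)=0$ we have $\D_{x_i}\E(\LL)=0$, which expresses each column $\partial\E(\LL)/\partial x_i$ as a linear combination of the columns $\partial\E(\LL)/\partial u^\alpha_J$. The latter therefore have rank $q$ by themselves, so the second condition in \eqref{reduced} says that $\tilde Q=0$.
\end{proof}

\begin{remark}
The existence of common solutions of $\E(\LL)=0$ and $\tilde Q=0$ is mentioned in the proof in \cite{SNC}. It is not part of the theorem, and we neither use nor assert it. The familiar formal compatibility of these equations can be read off from \eqref{char}. The Euler operator in all $p+1$ variables annihilates divergences \cite[Theorem 4.7]{Olver}, so by \eqref{step2},
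\begin{equation}
\D_t\E_\alpha(\LL)=\sum_J(-1)^{|J|}\D_J\bigg(\frac{\partial Q}{\partial u^\alpha_J}\cdot\E(\LL)+\tilde Q\cdot\frac{\partial\E(\LL)}{\partial u^\alpha_J}\bigg).
\end{equation}
Hence $\D_t\E(\LL)=0$ already follows from the two equations and their derivatives in $x_1,\ldots,x_p$.
\end{remark}

\subsection{A Lagrangian that is not of maximal rank}

Let $q=1$, write $\nabla u=(u_{x_1},\ldots,u_{x_p})$, and consider the Lagrangian of the 4-Laplace equation,
\begin{equation}
\LL=\frac14|\nabla u|^4,\qquad \E(\LL)=-\sum_{i=1}^p\D_{x_i}\big(|\nabla u|^2u_{x_i}\big).
\end{equation}
Since $\E(\LL)$ is a homogeneous cubic in the $u_J$ with $|J|>0$, it vanishes together with its Jacobian on every field $u=f(t)$. The rank assumption of \cite{SNC} therefore fails. Theorem \ref{main} still applies to the variational symmetry $Q=1$, and gives the Lagrangian multiform with
\begin{equation}
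P_i=-(u_t+1)|\nabla u|^2u_{x_i}\quad(i\leq p),\qquad P_{p+1}=\frac14|\nabla u|^4.
\end{equation}
Every field $u=f(t)$ solves its multiform EL equations, although $\tilde Q=f'(t)+1$ need not vanish. So the rank assumption cannot be dropped from Theorem \ref{second}, and a proof of closure that passes through that theorem does not cover this example.

\section{Conclusion}

The form constructed in \cite{SNC} is closed on its multiform EL equations because the new velocity enters its exterior derivative as a Lagrange multiplier. Only the $q$ equations obtained by varying this velocity are needed, and the argument applies to every Lagrangian with a variational symmetry. Maximal rank matters only for the separate question of whether the multiform EL equations also force the symmetry flow $u_t+Q=0$.

\end{document}
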